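\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\def\W{\mathbb W}
\def\R{\mathbb R}
\def\F{{\cal F}}
\def\M{{\cal M}}
\def\U{{\cal U}}
\def\H{{\cal H}}
\def\av{\mathop{\rm ave}\nolimits}
\def\pf{{\sc Proof}.\quad}
\def\eop{\quad$\Box$\medskip}

\title{Estimating a Monotone Trend in Real Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A nondecreasing trend is observed with stationary errors, and at each time its current value must be estimated from the observations made so far. We find the minimax exponent of the average squared error under the $L^q$ form of the Maxwell--Woodroofe condition. The cube root rate is guaranteed if and only if $q\ge4$, although $q=2$ suffices with hindsight. For $q>4$ we construct an estimator that is asymptotically as good as every continuous moving window rule, at every trend. It uses neither the long run variance nor the size or smoothness of the trend. For Gaussian ARMA errors it attains the exact asymptotic minimax risk, both globally and locally. In white noise, estimating in real time is strictly harder than estimating with hindsight, but costs at most a factor of three. The least favorable trends are step functions.
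\end{abstract}

\section{Introduction}

Let
$$
y_k=\mu_k+X_k,\quad k=1,\ldots,n,
$$
where $\mu_1\le\cdots\le\mu_n$ is an unknown trend and $(X_k)_{k\in\mathbb Z}$ is strictly stationary and ergodic with mean $0$. Write $S_m=X_1+\cdots+X_m$ and $\F_k=\sigma\{X_j:j\le k\}$. Zhao and Woodroofe \cite{ZW} found the limiting distribution of the isotonic estimator
\begin{equation}\label{iso}
\tilde\mu_k=\max_{i\le k}\min_{k\le j\le n}\frac{y_i+\cdots+y_j}{j-i+1}
\end{equation}
under the case $q=2$, due to Maxwell and Woodroofe \cite{MW}, of the condition
\begin{equation}\label{MW}
\|X_0\|_q+\sum_{m=1}^\infty m^{-3/2}\|E(S_m|\F_0)\|_q<\infty .
\end{equation}
Their example was the record of global temperatures. There the value that matters most is the latest one, and at the end of the sample (\ref{iso}) is inconsistent. They obtained limit laws for two corrections, a penalized estimator based on \cite{WS} and a lagged estimator based on \cite{KL}, each with a smoothing parameter. This leaves open how well the current value can be estimated, by what method, and under how much dependence.

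No estimator of $\mu_n$ is uniformly consistent over
$$
\M_n(V)=\{\mu:0\le\mu_1\le\cdots\le\mu_n\le V\},
$$
since the trend may jump at time $n$. But a bounded trend cannot jump often, so it is natural to average over the dates at which the question is asked. Say that $\hat\mu$ is a {\it real time estimator} if each $\hat\mu_k$ depends only on $y_1,\ldots,y_k$ and $n$. Put $N=n^{2/3}$ and
$$
R_n(\hat\mu,\mu)=\frac Nn\sum_{k=1}^nE(\hat\mu_k-\mu_k)^2 ,
$$
so that the cube root rate means $R_n=O(1)$.

There are three main results. The first is that the condition of \cite{ZW} is enough for estimating the past, but not the present. Under (\ref{MW}) the best exponent that can be guaranteed for the mean squared error in real time is $\min\{q/(q+2),2/3\}$. A penalized estimator attains it, and the lagged estimator fails to do so even for independent Gaussian errors.

The second result is an efficient estimator. It corrects a penalized estimator by the average error that followed similar stretches of data in the past. For $q>4$ it is asymptotically as good as any continuous moving window rule, even one chosen with knowledge of the error law. It follows that
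$$
\limsup_{n\to\infty}\sup_{\mu\in\M_n(V)}R_n(\hat\mu,\mu)\le\kappa\,\sigma^{4/3}V^{2/3},
$$
where $\sigma^2$ is the long run variance and $\kappa$ is an absolute constant. For Gaussian ARMA errors no real time estimator has a smaller constant. Both statements also hold near any given trend $\phi$, with $V^{2/3}$ replaced by $\int_0^1\phi'(t)^{2/3}dt$.

The third result compares $\kappa$ with the constant $\kappa_0$ for estimators that see the whole series: $\kappa_0<\kappa\le3\kappa_0$. We have no closed form for $\kappa$, only $0.85<\kappa<2.39$, but the estimator does not use its value. The construction is asymptotic, and nothing is claimed about samples of moderate size.

The order $n^{-2/3}$ is well known when the whole series is available \cite{Zh}. In real time it has been obtained, up to logarithms, by Baby and Wang \cite{BW} for trends of bounded variation with independent sub-Gaussian errors, and by Kot{\l}owski, Koolen and Malek \cite{KKM} for bounded adversarial data. For independent Gaussian errors the entropy method of \cite{YB} gives the order itself. These results provide no sharp constant of the kind Pinsker \cite{Pi} found for smooth functions, and the real time results do not cover stationary errors.

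Several ideas are borrowed. The relations between filtering, smoothing and information come from \cite{Du,GSV,We}, and No and Weissman \cite{NW} identified minimax filtering with channel capacity. Prediction by matching past patterns is used in \cite{GL}, and filtering is reduced to prediction in \cite{WO}. Discrete least favorable priors are familiar in finite dimensions; see \cite{Sm}.

Section 2 contains the tools. Rates are found in Section 3, the efficient estimator is studied in Section 4, and the constants in Section 5.

\section{Preliminaries}

{\it Partial sums}.\quad Let $S_m^*=\max_{k\le m}|S_k|$, and let $\W$ be a standard Brownian motion. Below, $C$ may depend on $q$, $V$ and the error law, but not on $n$, $\mu$ or any smoothing parameter. Suppose that (\ref{MW}) holds for some $q\ge2$. By \cite{PU,PUW},
\begin{equation}\label{max}
\|S_m^*\|_q\le C\sqrt m,
\end{equation}
the limit $\sigma^2=\lim ES_m^2/m$ exists, $S_{\lfloor mt\rfloor}/\sqrt m$ converges weakly to $\sigma\W(t)$,
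$$
\omega_m:=m^{-1/2}\|E(S_m|\F_0)\|_2\to0,
$$
and $\sum_j2^{-j/2}\|E(S_{2^j}|\F_0)\|_q<\infty$. A sum read backwards from a given time is a difference of two forward sums, so (\ref{max}) and the weak convergence apply to backward sums too.

\medskip
{\it The penalized estimator}.\quad For $\Lambda>0$ let
\begin{equation}\label{pen}
p_k=\max\left\{\frac{y_1+\cdots+y_k}{k},\ \max_{1\le s\le k}\frac{y_{k-s+1}+\cdots+y_k-\Lambda}{s}\right\}.
\end{equation}
The penalty is in the numerator, as in \cite{WWM}, which makes $p_k$ location equivariant. In effect this is Page's procedure \cite{Pa}, run at all levels at once. Let
$$
\xi_k=\sup_{s\ge1}\,(|X_{k-s+1}+\cdots+X_k|-\Lambda)_+/s .
$$

\begin{lem}\label{Lpen}
For $\mu\in\M_n(V)$ there are numbers $g_k\ge0$ such that $\mu_k-g_k$ is nondecreasing, $\sum_kg_k^2\le4\Lambda V$, and
$$
|p_k-\mu_k|\le g_k+\xi_k+|S_k|/k .
$$
\end{lem}

\pf Let $p_k^o=\max\{\mu_1,\max_{s\le k}(\mu_{k-s+1}+\cdots+\mu_k-2\Lambda)/s\}$ and $g_k=\mu_k-p_k^o$. Then $p^o$ is nondecreasing, $g_k\ge0$, and $p_k$ lies within $\xi_k+|S_k|/k$ of the interval $[p_k^o,\mu_k]$.

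Fix $a$. If there are indices with $p_k^o<a<\mu_k$, let $k^*$ be the last of them. The sum of $\mu_k-a$ over all $k\le k^*$ with $\mu_k>a$ is less than $2\Lambda$, because $p^o_{k^*}<a$. Hence $\sum_k(\mu_k-a){\bf 1}\{p_k^o<a<\mu_k\}\le2\Lambda$. Integration over $\mu_1\le a\le\mu_n$ gives $\frac12\sum_kg_k^2\le2\Lambda V$.\eop

\begin{lem}\label{Lxi}
If (\ref{MW}) holds with $q\ge2$, then $P(\xi_0>x)\le C(\Lambda x)^{-q/2}$ for $x>0$. If it holds with $q=4$, then $E\xi_0^2\le C\Lambda^{-2}$.
\end{lem}

\pf Let $s_0=\Lambda/x$. If $\xi_0>x$, then for some $r\ge0$ a backward sum of at most $2^{r+1}s_0$ terms exceeds $2^r\Lambda$ in absolute value. By (\ref{max}) this has probability at most $C2^{-rq/2}(\Lambda x)^{-q/2}$, and the first assertion follows.

For the second, let $\Phi$ be convex with $\Phi(0)=0$ and $\Phi(u)\asymp\min(u^2,u^6)$. Splitting the supremum into dyadic ranges gives
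\begin{equation}\label{dy}
E\xi_0^2\le C\Lambda^2\sum_{r\ge0}4^{-r}E\Phi(S^*_{2^r}/\Lambda).
\end{equation}
We use a dyadic decomposition of the kind in \cite{PUW}. Let
$$
u_{j,l}=E(S_{(l+1)2^j}-S_{l2^j}\,|\,\F_{l2^j}),\quad j,l\ge0 .
$$
Then $X_{l+1}=u_{0,l}+d_{-1,l}$ and $u_{j,2l}+u_{j,2l+1}=u_{j+1,l}+d_{j,l}$, where for each $j\ge-1$ the $d_{j,l}$ are stationary martingale differences in $l$. Iterating these identities,
\begin{equation}\label{dec}
S^*_{2^r}\le\sum_{j=-1}^{r-1}\max_{i\le2^{r-j-1}}\Big|\sum_{l<i}d_{j,l}\Big|+\sum_{j=0}^r\Big(\sum_{l<2^{r-j}}u_{j,l}^2\Big)^{1/2}.
\end{equation}

Put $a_{-1}=\|X_0\|_4$, $a_j=2^{-j/2}\|u_{j,0}\|_4$ and $a=\sum_ja_j<\infty$. Let $H_r$ be the $j$th term of either sum in (\ref{dec}), taken to be $0$ when absent. Let $A$ be $2^{-j}$ times the supremum of the Ces\`aro means of the corresponding squares $d_{j,l}^2$ or $u_{j,l}^2$. The maximal ergodic inequality gives $\|A\|_2\le Ca_j^2$. The inequality of Burkholder, Davis and Gundy for convex functions of moderate growth \cite{BDG} gives $E\Phi(tH_r)\le CE\Phi(t\sqrt{2^rA})$ for $t>0$. Summing geometric series on both sides of $2^r=1/(t^2A)$,
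$$
\sum_r4^{-r}E\Phi(tH_r)\le Ct^4EA^2\le Ct^4a_j^4 .
$$
Now apply the convexity of $\Phi$ to (\ref{dec}) with weights $a_j/2a$, taking $t=2a/(a_j\Lambda)$. The sum in (\ref{dy}) is then at most $Ca^4\Lambda^{-4}$.\eop

{\it White noise}.\quad Let $\H(T,v)$ be the set of nondecreasing functions from $[0,T]$ to $[0,v]$, a compact subset of $L^2[0,T]$. Let $P_f$ be the distribution of
$$
Y(t)=\int_0^tf(s)\,ds+\W(t),\quad0\le t\le T .
$$
A rule $\delta$ has risk $r(\delta,f)=E_f\|\delta(Y)-f\|^2$, with the norm of $L^2[0,T]$. It is {\it causal} if $\delta(Y)(t)$ depends only on $Y(s)$, $s\le t$. For a prior $\pi$ on a bounded set of nondecreasing functions, the best causal rule is
$$
\delta_\pi(Y)(t)=\frac{\int g(t)\ell_t(g,Y)\pi(dg)}{\int\ell_t(g,Y)\pi(dg)},\qquad
\ell_t(g,Y)=\exp\Big\{\int_0^tg\,dY-\frac12\int_0^tg^2\Big\}.
$$
Integration by parts defines $\delta_\pi(Y)$ for every continuous $Y$ and shows that $\delta_\pi$ is bounded and Lipschitz in the supremum norm.

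Let $b(\pi)$ be the Bayes risk of $\delta_\pi$. Let $b_0(\pi,\gamma)$ be the least Bayes risk of unrestricted rules when $\sqrt\gamma\int_0^tf+\W(t)$ is observed. This is nonincreasing in $\gamma$, and we write $b_0(\pi)=b_0(\pi,1)$. With $P_\pi=\int P_g\pi(dg)$, $KL$ for relative entropy and $I$ for mutual information, it is known \cite{Du,GSV,We} that
\begin{equation}\label{imm}
r(\delta_\pi,f)=2KL(P_f,P_\pi),\qquad b(\pi)=2I(f;Y)=\int_0^1b_0(\pi,\gamma)\,d\gamma .
\end{equation}
By Brownian scaling, the suprema of $b(\pi)$ and $b_0(\pi)$ over priors on $\H(T,v)$ depend only on $x=v^2T$. Call them $\rho(x)$ and $\rho_0(x)$, and define
$$
\kappa=\sup_{x>0}x^{-1/3}\rho(x),\qquad\kappa_0=\sup_{x>0}x^{-1/3}\rho_0(x).
$$

\begin{lem}\label{Llf}
There is a least favorable prior $\pi$ on $\H(T,v)$, that is, one with $b(\pi)=\rho(v^2T)$. For any such prior $r(\delta_\pi,f)\le\rho(v^2T)$ on $\H(T,v)$, with equality $\pi$-almost surely. Moreover $x^{-1/3}\rho(x)\to\kappa$ as $x\to\infty$. The same holds for unrestricted rules, with $b_0,\rho_0,\kappa_0$.
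\end{lem}

\pf The first part is standard; compare \cite{NW}. Bounded rules have continuous risk functions, so $b$ is upper semicontinuous and has a maximizer $\pi$. Let $\pi_\epsilon$ be $(1-\epsilon)\pi$ plus a mass $\epsilon$ at $f$. Then $b(\pi)\ge b(\pi_\epsilon)\ge(1-\epsilon)b(\pi)+\epsilon r(\delta_{\pi_\epsilon},f)$. Letting $\epsilon\to0$ gives $r(\delta_\pi,f)\le b(\pi)$, and the $\pi$-average of the left side is $b(\pi)$.

Next, join $m$ independent draws from a prior on $\H(T,v)$, each raised by $v$ above the preceding one. This is a prior on $\H(mT,mv)$ with $m$ times the Bayes risk. So $\rho(m^3x)\ge m\rho(x)$, and the limit exists because $\rho$ is nondecreasing. The unrestricted case is identical.\eop

\begin{prop}\label{Ppen}
Let $f\in\H(T,v)$ and $\lambda>0$. Let $p(t)$ be $\sup_{0<s\le t}[Y(t)-Y(t-s)-\lambda]/s$, truncated to $[0,v]$. Then
$$
P[p(t)-f(t)>x]\le e^{-2\lambda x}\ \ (x>0)\quad{\rm and}\quad E\|(f-p)_+\|^2\le2\lambda v .
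$$
Consequently $\kappa_0\le\kappa\le3\cdot2^{-1/3}$.
\end{prop}

\pf The first event implies that a Brownian motion crosses the line $\lambda+xs$. For the second bound we may suppose, by continuity of the risk, that $f$ is a step function. Fix $0<a<v$ and let $Q(t)=Y(t)-at-\min_{s\le t}[Y(s)-as]$. This is a reflected Brownian motion with nondecreasing drift $\theta(t)=f(t)-a$, and $p(t)<a$ implies $Q(t)<\lambda$.

For $\theta>0$ the function
$$
u_\theta(x)=\int_0^\lambda e^{-2\theta(x-y)_+}dy
$$
lies in $[0,\lambda]$ and is nonincreasing in $\theta$. It satisfies $u_\theta'(0)=0$ and $\frac12u_\theta''+\theta u_\theta'=-\theta{\bf 1}\{x<\lambda\}$. It\^o's formula for $u_{\theta(t)}(Q(t))$, from the time when $\theta$ becomes positive, gives
$$
E\int_0^T(f(t)-a)_+{\bf 1}\{p(t)<a\}\,dt\le\lambda .
$$
Integration over $a$ gives the second bound. Thus $r(p,f)\le T/(2\lambda^2)+2\lambda v$, and we take $\lambda^3=T/(2v)$.\eop

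\section{Rates of convergence}

\begin{thm}\label{Trate}
(i) Suppose that (\ref{MW}) holds with $q\ge2$, and let $\bar q=\min(q,4)$. Let $\hat\mu_k$ be (\ref{pen}) with $\Lambda=n^{2/(\bar q+2)}$, truncated to $[0,V]$. Then
$$
\sup_{\mu\in\M_n(V)}\frac1n\sum_{k=1}^nE(\hat\mu_k-\mu_k)^2=O(n^{-\bar q/(\bar q+2)}).
$$
(ii) Let $2\le q<4$ and $\alpha>1+q/2$. There is an error sequence that has moments of all orders and satisfies (\ref{MW}) with $\sigma>0$, and there is a $c_0>0$, such that for large $n$ every real time estimator has
$$
\sup_{\mu\in\M_n(1)}\frac1n\sum_{k=1}^nE(\hat\mu_k-\mu_k)^2\ge c_0n^{-1+1/\alpha}.
$$
\end{thm}

The estimator in (ii) may use the error law. As $\alpha$ decreases to $1+q/2$, the exponent in (ii) approaches that in (i).

\medskip
\pf (i) By Lemma \ref{Lpen} and (\ref{max}), the sum of the squared errors has mean at most $C[\Lambda+nE\min(\xi_0,V)^2+\log n]$. By Lemma \ref{Lxi}, $E\min(\xi_0,V)^2\le C\Lambda^{-\bar q/2}$.

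(ii) Let $\nu$ be the distribution on the positive integers with $\nu[d,\infty)=d^{-\alpha}$. Take a Poisson process of points $(\tau,e,d)\in\mathbb Z\times\{-1,1\}\times\mathbb N$ with intensity $\nu\{d\}/2$, and let
$$
X_k=\sum e\,{\bf 1}\{\tau\le k<\tau+d\}.
$$
Each point is a burst of height $e$ and duration $d$. The sequence is a function of an i.i.d.\ sequence, so it is ergodic. It has all moments, and its covariances sum to $\sum_dd^2\nu\{d\}\in(0,\infty)$.

The conditional mean of $S_m$ given the points with $\tau\le0$ is the sum of $e\min\{m,(\tau+d-1)_+\}$ over those points. Choose $\alpha'$ with $1+q/2<\alpha'<\min(\alpha,3)$. For $r\ge2$,
$$
A_r:=\sum_d\nu\{d\}\,d\min(m,d)^r\le m^{r+1-\alpha'}\sum_d\nu\{d\}d^{\alpha'} .
$$
Rosenthal's inequality gives $\|E(S_m|\F_0)\|_q\le C(A_2^{1/2}+A_q^{1/q})\le Cm^{1-(\alpha'-1)/q}$, and (\ref{MW}) follows.

We may suppose that $0\le\hat\mu_k\le1$. Let $R$ be the maximum of $\sum_kE(\hat\mu_k-\mu_k)^2$ over $\M_n(1)$. Write $E_0$ for expectation when $\mu\equiv0$, and $E_\tau$ when $\mu_k={\bf 1}\{k\ge\tau\}$. Put $D=\lceil n^{1/\alpha}\rceil$ and $h=D^{-\alpha}/2$. Let $K_k$ count the points with $e=1$, $d\ge D$ and $\max(k-D,0)<\tau\le k$. It is Poisson with mean at most $hD$.

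Adding one such point changes $y_1,\ldots,y_k$ exactly as a unit jump in the trend at $\tau$ does. By Mecke's formula, and since $K\le1+K(K-1)$ for integers $K\ge0$,
$$
h\sum_{\max(k-D,0)<\tau\le k}E_\tau\hat\mu_k^2=E_0(\hat\mu_k^2K_k)\le E_0\hat\mu_k^2+(hD)^2 .
$$
Also $\sum_{k=\tau}^{\tau+D-1}E_\tau\hat\mu_k^2\ge D/2-R$ for $\tau\le n-D+1$, because $u^2+(1-u)^2\ge1/2$. If $R\le D/4$, summing the last display over $k$ gives $R\ge nhD/8-n(hD)^2$ for large $n$. Since $hD\to0$ and $nhD\asymp n^{1/\alpha}$, in either case $R\ge c_0n^{1/\alpha}$.\eop

{\it Comparison with hindsight}.\quad The loss of rate is due to real time alone. Suppose that (\ref{MW}) holds with $q=2$. Following \cite{Zh}, let $s_k$ be the largest power of two $s\le\min(N,n-k+1)$ with $\mu_{k+s-1}-\mu_k\le s^{-1/2}$. Taking $j=k+s_k-1$ in (\ref{iso}) and applying (\ref{max}) on dyadic ranges gives $E(\tilde\mu_k-\mu_k)_+^2\le C/s_k$. For $s\le N/2$, at most $2s+(2s)^{3/2}V$ indices have $s_k=s$. Summing over $s$, and treating negative parts alike, we find $R_n(\tilde\mu,\mu)\le C$ on $\M_n(V)$. This includes the errors of (ii) with $\alpha$ near $2$, for which no real time estimator does much better than $n^{-1/2}$.

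\medskip
{\it The lagged estimator}.\quad The other correction in \cite{ZW} fits (\ref{iso}) to $y_1,\ldots,y_k$ and reports the value at $k-m$. Let $m\le n/4$, and let the errors be independent standard normal. If $\mu\equiv0$ and $k>2m$, the estimate is at least the smallest of the averages of $y_{k-2m},\ldots,y_j$ over $k-m\le j\le k$. This exceeds $m^{-1/2}$ with probability bounded away from $0$. If $\mu$ jumps from $0$ to $1$ at $\tau=\lfloor n/2\rfloor$, and $\tau\le k<\tau+m/2$, the estimate is at most the largest of the averages of $y_i,\ldots,y_{\tau-1}$ over $i\le k-m$. This is $O_P(m^{-1/2})$. So the maximum mean squared error is at least of order $1/m+m/n\ge n^{-1/2}$, whatever the lag.

\section{Efficiency}

{\it The estimator}.\quad Let $w=w_n\to\infty$ be integers with $w\le(\log n)^{1/4}$, and let $c=\lfloor N/w\rfloor$. We assume throughout this section, except in Theorem \ref{Tlow}, that
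\begin{equation}\label{ass}
\hbox{(\ref{MW}) holds for some $q>4$,}\quad\sigma>0,\quad{\rm and}\quad w\,\omega_c\to0 .
\end{equation}
For a given error law the last requirement holds if $w$ grows slowly enough. The single choice $w=\lfloor(\log n)^{1/4}\rfloor$ serves for all laws with $\omega_m=O(1/\log m)$.

For $2\le i\le w$ let $p^{(i)}$ be (\ref{pen}) with $\Lambda=\sqrt N/\log i$, and let $D_i=i^{1/4}$. Write $p=p^{(w)}$ and $D=D_w$, and let $[x]_a$ be the point of $[-a,a]$ nearest to $x$. The $j$th {\it cell} is $\{jc+1,\ldots,(j+1)c\}$, and a bar with subscript $j$ denotes an average over it.

The {\it pattern} of a complete cell $j\ge1$ is the list
$$
\frac1{\sqrt N}\sum_{(j-u)_+c<k\le jc}(y_k-p_{jc}),\ \ 1\le u\le w^2,\qquad\sqrt N(p^{(i)}_{jc}-p_{jc}),\ \ 2\le i\le w,
$$
with each entry truncated to $[-w,w]$ and rounded to a multiple of $1/w$. Its {\it outcome} is
$$
z_j=[\sqrt N(\bar y_j-p_{jc})]_{w^2}.
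$$
Let $\hat z_j$ be the mean outcome of the earlier cells with the same pattern, truncated to $[-D,D]$, or $0$ if there are none. For $k$ in cell $j$, define
$$
\hat\mu_k=p_k+N^{-1/2}\big[\sqrt N(p_{jc}-p_k)+\hat z_j\big]_D .
$$
In cell $0$ and in an incomplete last cell, let $\hat\mu_k=p_k$. This is a location equivariant real time estimator, and $\hat\mu$ denotes it until Theorem \ref{Tlow}.

\medskip
{\it Moving window rules}.\quad Let $Z_k$ be the piecewise linear function with $Z_k(0)=0$ and $Z_k(s/N)=(y_k+\cdots+y_{k-s+1})/\sqrt N$. A {\it moving window rule} is a continuous real function $\Psi$ on $\{Z\in C[0,K]:Z(0)=0\}$, for some $K>0$, such that $\Psi(Z+a\iota)=\Psi(Z)+a$, where $\iota(t)=t$. It gives the estimator $\mu_k^\Psi=\Psi(Z_k)/\sqrt N$ for $k>KN+1$. Examples are one-sided smoothers with smooth kernels and the penalized estimators $\sup_{0<t\le K}[Z(t)-\lambda]/t$. Let
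$$
R_n^A(\Psi,\mu)=\frac1n\sum_{k>KN+1}E\min\{N(\mu_k^\Psi-\mu_k)^2,A\}.
$$

\begin{thm}\label{Tor}
Under (\ref{ass}), for all $V,\epsilon>0$ there is an $A<\infty$ such that for every moving window rule $\Psi$,
$$
\limsup_{n\to\infty}\sup_{\mu\in\M_n(V)}\big[R_n(\hat\mu,\mu)^{1/2}-R_n^A(\Psi,\mu)^{1/2}\big]\le\epsilon .
$$
In particular, the left side is at most $0$ when $A=\infty$.
\end{thm}

\pf Limits below are uniform over $\M_n(V)$. Write $\av$ for $(c/n)\sum_j$ over the complete cells $j\ge1$. If $\hat x$ is the point of $[a-d,a+d]$ nearest to $x$, then for any $\theta$,
\begin{equation}\label{proj}
|\hat x-\theta|\le\min(|x-\theta|,2d)+(|a-\theta|-d)_+ .
\end{equation}

{\it Step 1: the penalized estimators}. For $p^{(i)}$, Lemmas \ref{Lpen} and \ref{Lxi} give
$$
\frac Nn\sum_kg_k^2\le\frac{4V}{\log i},\qquad E(\sqrt N\xi_k-D_i/2)_+^2\le C(\log i)^{q/2}D_i^{2-q/2}.
$$
The terms $S_k/k$ contribute $O(N\log n/n)$. So there are numbers $\epsilon_i\to0$ such that, uniformly in $i\le w$,
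\begin{equation}\label{e1}
\frac1n\sum_kE\big(\sqrt N|p_k^{(i)}-\mu_k|-D_i/2\big)_+^2\le\epsilon_i+o(1).
\end{equation}
Let $\Delta_j=\sqrt N(\mu_{(j+1)c}-\mu_{(j-1)c+1})$, so that $\av\Delta_j\le2V/w$. For $k$ in cell $j-1$ we have $g_{jc}\le g_k+\mu_{jc}-\mu_k$. Therefore, enlarging $\epsilon_i$ by a constant factor,
\begin{equation}\label{e2}
\big(\sqrt N|p^{(i)}_{jc}-\bar\mu_j|-D_i/2\big)_+\le G_{ij}+\Delta_j,\qquad\av EG_{ij}^2\le\epsilon_i+o(1).
\end{equation}
Here $G_{ij}$ is the sum of the least value of $\sqrt Ng_k$ on cell $j-1$, of $(\sqrt N\xi_{jc}-D_i/2)_+$, and of $\sqrt N|S_{jc}|/(jc)$.

Put $\theta_j=\sqrt N(\bar\mu_j-p_{jc})$, $\theta_j^*=[\theta_j]_D$ and $e_j=|\theta_j-\theta_j^*|$. By (\ref{e2}), $e_j\le(G_{wj}-D/2)_++\Delta_j\le G_{wj}^2/(2D)+\Delta_j$. Hence
\begin{equation}\label{e3}
D\av E(e_j+\Delta_j)\to0 .
\end{equation}
For $k$ in cell $j$, (\ref{proj}) gives
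$$
\sqrt N|\hat\mu_k-\mu_k|\le|\hat z_j-\theta_j^*|+\min(e_j+\Delta_j,2D)+(\sqrt N|p_k-\mu_k|-D)_+ .
$$
The last two terms are negligible in mean square by (\ref{e3}) and (\ref{e1}). So are the two exceptional cells, by (\ref{e1}) and $cD^2/n\to0$. Thus
\begin{equation}\label{e4}
R_n(\hat\mu,\mu)^{1/2}\le\big[\av E(\hat z_j-\theta_j^*)^2\big]^{1/2}+o(1).
\end{equation}

{\it Step 2: learning}. Let $\psi_j\in[-D,D]$ be any nonrandom function, possibly depending on $n$, of the pattern of cell $j$. Among the cells with a given pattern, $\hat z_j$ minimizes the past squared error over $[-D,D]$, and it moves by at most $2w^2/t$ at the $t$th visit. The bound for following the leader (\cite{CL}, Section 3.2) shows that the sum of $(\hat z_j-z_j)^2-(\psi_j-z_j)^2$ over these cells is at most $8w^4(1+\log n)$. There are at most $(2w^2+1)^{w^2+w}=n^{o(1)}$ patterns, while $n/c\ge n^{1/3}$. Hence
$$
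\av\big[(\hat z_j-\theta_j^*)^2-(\psi_j-\theta_j^*)^2\big]\le o(1)+2\av(\hat z_j-\psi_j)(z_j-\theta_j^*),
$$
with a nonrandom $o(1)$.

Let $\nu_j=\sqrt N\bar X_j$. Then $z_j=[\theta_j+\nu_j]_{w^2}$, so $|z_j-\theta_j^*-\nu_j|\le e_j+\nu_j^2/w^2$. Also $E\nu_j^2\le Cw$ and $E|E(\nu_j|\F_{jc})|\le C\sqrt w\,\omega_c$. Since $\hat z_j-\psi_j$ is $\F_{jc}$-measurable and bounded by $2D$, (\ref{ass}) and (\ref{e3}) give
\begin{equation}\label{e5}
\av E(\hat z_j-\theta_j^*)^2\le\av E(\psi_j-\theta_j^*)^2+o(1).
\end{equation}

{\it Step 3: imitating $\Psi$}. Fix $i$ and let $A=4D_i^2$. Let $\tilde Z_j$ vanish at $0$ and interpolate the first $w^2$ entries of the pattern linearly at the points $uc/N$. For large $n$ it is defined on $[0,K]$; put $u_j=\Psi(\tilde Z_j)$. Move $u_j$ to the nearest point within $D_i$ of the recorded value of $\sqrt N(p^{(i)}_{jc}-p_{jc})$, and truncate the result to $[-D,D]$. This defines $\psi_j$. Truncation of the recorded value at $\pm w$ does not affect $\psi_j$, as $w>D+D_i$ for large $n$. So (\ref{proj}) and (\ref{e2}) give
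\begin{equation}\label{e6}
|\psi_j-\theta_j^*|\le\min(|u_j-\theta_j|,\sqrt A)+G_{ij}+\min(\Delta_j,2D)+1/w .
\end{equation}

Fix $H>0$. Call an index $k$ in cell $j$ {\it regular} if $k>(K+2)N$, $\Delta_j\le w^{-1/2}$ and $\sqrt N(\mu_k-\mu_{k-\lceil(K+1)N\rceil})\le H$. The other indices form a proportion at most $(K+1)V/H+o(1)$. For regular $k$ the paths $Z_k^o=Z_k-\sqrt N\mu_k\iota$ are tight in $C[0,K+1]$, each being an $H$-Lipschitz function plus a partial sum process.

On the event $|\theta_j|\le2D$, the entries of the pattern that determine $\tilde Z_j$ on $[0,K]$ are $O_P(1)+O(D)$ before truncation. They are therefore not truncated, with probability tending to $1$. The time shift $(k-jc)/N$, the mesh $c/N$ and the rounding errors are all at most $1/w$. So, on this event,
$$
\sup_{t\le K}\big|\tilde Z_j(t)+\sqrt N(p_{jc}-\mu_k)t-Z_k^o(t)\big|=o_P(1),
$$
uniformly in regular $k$. Continuity and equivariance of $\Psi$ then give $u_j-\theta_j=\sqrt N(\mu_k^\Psi-\mu_k)+o_P(1)$. By (\ref{e3}), $\av P(|\theta_j|>2D)\to0$. Letting $n\to\infty$ and then $H\to\infty$,
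$$
\av E\min\{(u_j-\theta_j)^2,A\}\le R_n^A(\Psi,\mu)+o(1).
$$
With (\ref{e2})--(\ref{e6}), this proves the theorem with $\epsilon=\sqrt{\epsilon_i}$, and $i$ is arbitrary.\eop

{\it The minimax risk}.\quad For a nondecreasing $\phi:[0,1]\to\R$ let $J(\phi)=\int_0^1\phi'(t)^{2/3}dt$, where $\phi'$ is the derivative almost everywhere. Let $\U_n(\phi,\eta)$ consist of the nondecreasing $\mu$ with $\max_k|\mu_k-\phi(k/n)|\le\eta$.

\begin{thm}\label{Tup}
Under (\ref{ass}), for every $V$ and $\phi$,
\begin{gather*}
\limsup_{n\to\infty}\sup_{\mu\in\M_n(V)}R_n(\hat\mu,\mu)\le\kappa\sigma^{4/3}V^{2/3},\\
\lim_{\eta\downarrow0}\limsup_{n\to\infty}\sup_{\mu\in\U_n(\phi,\eta)}R_n(\hat\mu,\mu)\le\kappa\sigma^{4/3}J(\phi).
\end{gather*}
If $\mu_k=\phi(k/n)$ exactly, then $R_n(\hat\mu,\mu)\to0$.
\end{thm}

\pf By equivariance we may suppose that all trends considered lie in some $\M_n(V)$. By Theorem \ref{Tor} it suffices, for each fixed $A$, to find rules $\Psi$ whose risks $R_n^A$ come arbitrarily close to these bounds. A rule may depend on $\sigma$, so we may rescale and take $\sigma=1$.

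Let $T$ be a large integer and $M=T^2$. For integers $-M\le z<z'\le M$, take a least favorable prior for the nondecreasing functions from $[0,T]$ to $[z,z']$. Let $\pi$ be the average of these priors, of which there are fewer than $(2M+1)^2$. If $f$ is nondecreasing with values in $[-M,M]$ and oscillation at most $v$, then (\ref{imm}) and Lemma \ref{Llf} give
\begin{equation}\label{B}
r(\delta_\pi,f)\le B(v):=\kappa[(v+2)^2T]^{1/3}+4\log(2M+1).
\end{equation}
For a path $Z$ on $[0,2T]$ and $0\le s\le u\le T$, put
$$
a_u=\frac{Z(u+T)-Z(u)}T,\qquad Y_u(s)=Z(u)-Z(u-s)-a_us ,
$$
and let
$$
\Psi(Z)=\frac1T\int_0^T[a_u+\delta_\pi(Y_u)(u)]\,du .
$$
The integrand is the output of a filter started $u$ time units ago, with the data centered at their mean over the $T$ units before that. Clearly $\Psi$ is a moving window rule.

Let $L=n/N=\sqrt N$ and $f(t)=\sqrt N\mu_{\lceil Nt\rceil}$ for $0<t\le L$. Let $r(t)$ be the mean squared error of $\Psi$ at time $t$ when $f$ is observed in white noise. Call $t\in(2T,L-T)$ {\it good} if $f(t+T)-f(t-2T)\le M/2$. The other times have measure at most $6VL/T+3T$. For good $t$ and $k=\lceil Nt\rceil$, the deterministic part of $Z_k^o$ lies in a fixed compact set, and it is within $O(1/N)$ of its white noise counterpart at $t$. The invariance principle gives $E\min\{N(\mu_k^\Psi-\mu_k)^2,A\}\le r(t)+o(1)$ uniformly. Hence
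$$
R_n^A(\Psi,\mu)\le\frac1L\int_{\rm good}r(t)\,dt+\frac{6AV}T+o(1).
$$

Apply Jensen's inequality to the average over $u$, and group the filters by their starting time $s=t-u$. If $t$ is good, then $f$ varies by at most $M/2$ on $[s-T,s+T]$. The centering level is the mean of $f$ on $[s-T,s]$ plus a normal variable $\zeta$ of variance $1/T$, independent of the noise after $s$. When $|\zeta|\le M/2$, (\ref{B}) applies conditionally with $v=v_s:=f(s+T)-f(s)$. The remaining event contributes at most $E[T(2M+|\zeta|)^2;|\zeta|>M/2]$, which tends to $0$ as $T\to\infty$. It follows that
\begin{equation}\label{loc}
R_n^A(\Psi,\mu)\le\frac\kappa L\int_0^{L-T}(v_s/T)^{2/3}ds+\epsilon_T'+o(1),
\end{equation}
where $\epsilon_T'\to0$ as $T\to\infty$, for fixed $A$ and $V$.

Since $\int v_s\,ds\le TVL$, H\"older's inequality bounds the first term in (\ref{loc}) by $\kappa V^{2/3}$. This proves the first assertion. For the second, fix a partition $0=t_0<\cdots<t_r=1$ and apply H\"older's inequality on each interval $[Lt_{l-1},Lt_l-T-1]$. The omitted values of $s$ contribute $O(L^{-1/3})$. On $\U_n(\phi,\eta)$ the first term in (\ref{loc}) is thus at most
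$$
\kappa\sum_l(t_l-t_{l-1})^{1/3}[\phi(t_l)-\phi(t_{l-1})+2\eta]^{2/3}+o(1).
$$
Let $\eta\to0$ and use finer and finer dyadic partitions. The difference quotients of $\phi$ converge to $\phi'$ almost everywhere and are bounded in $L^1$, so their $2/3$ powers converge in $L^1$. The sum therefore tends to $J(\phi)$.

For the last assertion take $\Psi(Z)=K^{-2}\int_0^K(4K-6t)\,dZ(t)$, which is unbiased for linear trends. If $\phi$ is differentiable at $t\in(0,1)$ and $k=\lceil nt\rceil$, then $\sqrt N(\mu_k^\Psi-\mu_k)$ is asymptotically normal with mean $0$ and variance $4/K$. By bounded convergence $\limsup R_n^A\le4/K$, and $K$ is arbitrary.\eop

The last assertion concerns the trends studied in \cite{ZW}. If $\phi$ has a positive continuous derivative, their limit theorem and Fatou's lemma give $\liminf R_n(\tilde\mu,\mu)>0$. So $\hat\mu$ improves on the isotonic estimator there without using the future. This is superefficiency in the sense of \cite{BLZ}, and the next theorem shows that it cannot be locally uniform.

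Suppose that
\begin{equation}\label{AR}
\sum_{j\ge0}\beta_jX_{k-j}=\varepsilon_k,\qquad\sum_j|\beta_j|<\infty,\qquad\Big|\sum_j\beta_j\Big|=\sigma^{-1},
\end{equation}
where $\varepsilon_k$ is standard normal and independent of $\F_{k-1}$. Every causal and invertible Gaussian ARMA process satisfies both (\ref{AR}) and (\ref{ass}), with the same $\sigma$.

\begin{thm}\label{Tlow}
Under (\ref{AR}), every sequence of real time estimators $\hat\mu$ satisfies, for all $V$, $\phi$ and $\eta>0$,
\begin{gather*}
\liminf_{n\to\infty}\sup_{\mu\in\M_n(V)}R_n(\hat\mu,\mu)\ge\kappa\sigma^{4/3}V^{2/3},\\
\liminf_{n\to\infty}\sup_{\mu\in\U_n(\phi,\eta)}R_n(\hat\mu,\mu)\ge\kappa\sigma^{4/3}J(\phi).
\end{gather*}
For unrestricted estimators the same holds with $\kappa_0$.
\end{thm}

\pf Fix $x$ and a prior $\pi$ on $\H(1,\sqrt x)$. Consider a run of $n'\sim tn$ consecutive indices on which the trend may vary in an interval of length $\Delta>0$. Cut it into $\lfloor n'/\ell\rfloor$ blocks of length $\ell=\lceil(n'\sigma\sqrt x/\Delta)^{2/3}\rceil$. Assign to successive blocks successive intervals of height $\sigma\sqrt{x/\ell}$; these fit by the choice of $\ell$. On each block let the trend be the lower end of its interval plus $h_u=\sigma\ell^{-1/2}\bar f_u$, $1\le u\le\ell$. Here $\bar f_u$ is the mean of $f$ on $((u-1)/\ell,u/\ell]$, and $f$ is drawn from $\pi$ independently for each block. Any remaining indices get the top value.

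We claim that each block has Bayes risk at least $\sigma^2b(\pi)-o(1)$, uniformly. Reveal the trend outside the block and all $X_j$ with $j\le0$. By (\ref{AR}) the data up to any time are then equivalent to the sequence $\beta*h+\varepsilon$ up to that time, where $h$ is extended by $0$. Since $\|h\|_2^2\le\sigma^2x$ and $\|h-h(\cdot-j)\|_2^2\le2j\sigma^2x/\ell$, dominated convergence gives $\|\beta*h-(\sum_j\beta_j)h\|_2\to0$ uniformly. The estimates may be confined to the block's interval, so the loss is at most $\sigma^2x$. At a cost $o(1)$ we may therefore replace the data by $\pm h/\sigma+\varepsilon$.

Up to sign, these are the normalized increments of $Y$ over the intervals $((u-1)/\ell,u/\ell]$, together with independent noise. Use the estimate of $\bar f_u$ as an estimate of $f$ on the next interval, and $0$ on the first. This gives a causal rule and changes the $L^2$ error by $O(\sqrt{x/\ell})$. The claim follows.

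The run thus contributes at least $\sigma^{4/3}x^{-1/3}b(\pi)\,t^{1/3}\Delta^{2/3}-o(1)$ to the Bayes value of $R_n$, and $x^{-1/3}b(\pi)$ can be made arbitrarily close to $\kappa$. Taking $t=1$ and $\Delta=V$ proves the first assertion.

For the second, choose a partition with $\Delta_l=\phi(t_l-)-\phi(t_{l-1}+)\le\eta$ for all $l$. Use independent priors on the runs $t_{l-1}<k/n<t_l$, with values in $[\phi(t_{l-1}+),\phi(t_l-)]$, and put $\mu_k=\phi(k/n)$ elsewhere. These trends lie in $\U_n(\phi,\eta)$, and $\sum_l(t_l-t_{l-1})^{1/3}\Delta_l^{2/3}\ge J(\phi)$ by H\"older's inequality. For unrestricted estimators replace $b$ by $b_0$.\eop

\section{The price of real time}

For independent $N(0,\sigma^2)$ errors the model is equivalent to white noise on $[0,n]$, with $f$ constant on unit intervals. Lemma \ref{Llf} and Theorem \ref{Tlow} then show that the unrestricted minimax value of $R_n$ on $\M_n(V)$ tends to $\kappa_0\sigma^{4/3}V^{2/3}$. So $\kappa/\kappa_0$ is the limiting ratio of the two minimax risks.

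\begin{thm}
(i) $\kappa_0<\kappa\le3\kappa_0$.

(ii) $0.85<\{e/(32\pi)\}^{1/3}\log17\le\kappa\le3\cdot2^{-1/3}<2.39$.

(iii) Under any least favorable prior for causal rules on $\H(T,v)$, the trend is almost surely a step function. The expected number of its jumps is at most $1+\kappa_0(v^2T)^{1/3}$.
\end{thm}

\pf (ii) The upper bound is in Proposition \ref{Ppen}. For the lower bound, let $f\in\H(1,\sqrt x)$ be constant on $m$ equal intervals, with its vector of levels uniform on a simplex of volume $x^{m/2}/m!$. The levels are observed with independent errors of variance $m$. By (\ref{imm}) and the entropy power inequality,
$$
\rho(x)\ge m\log\Big[1+\frac{x\,(m!)^{-2/m}}{2\pi em}\Big].
$$
Take $x=32\pi m^3/e$ and let $m\to\infty$.

(i) For a prior $\pi$ on $\H(T,v)$ and $x=v^2T$, scaling gives $b_0(\pi,\gamma)\le\gamma^{-1}\rho_0(\gamma x)\le\gamma^{-2/3}\kappa_0x^{1/3}$. By (\ref{imm}), $b(\pi)\le3\kappa_0x^{1/3}$. So $\kappa\le3\kappa_0$, and in particular $\kappa_0>0$.

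For the strict inequality let $T$ be a large integer, and choose $\pi$ on $\H(T,T)$ with $b_0(\pi)=(\kappa_0+o(1))T$. An observation with $\gamma=1$ is equivalent to two independent observations with $\gamma=1/2$. Let $e$ be $f$ minus its posterior mean given the first of these. Let $\Pi$ be the projection on the functions that are constant on successive intervals of length $1/r$, where $r$ is an integer.

Since $e$ is a difference of two members of $\H(T,T)$, $\int|e-\Pi e|\le2T/r$. For $H>0$, splitting $e$ at $\pm H$ in $\|e-\Pi e\|^2=\langle e,e-\Pi e\rangle$ gives
$$
\|e-\Pi e\|^2\le4HT/r+\|(|e|-H)_+\|^2 .
$$
Let $p$ be the rule of Proposition \ref{Ppen}, applied to the first observation rescaled to have signal $f$ and noise variance $2$. By scaling, its two bounds become $e^{-\lambda x}$ and $2\lambda T$. Since $e$ is $f-p$ minus its posterior mean, Jensen's inequality gives
$$
E\|(|e|-H)_+\|^2\le4E\|(|f-p|-H/2)_+\|^2\le8T(\lambda+\lambda^{-2}e^{-\lambda H/2}).
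$$
Choose $\lambda$, $H$ and $r$ in turn, independently of $T$, so that $E\|e-\Pi e\|^2\le\kappa_0T/4$. As $E\|e\|^2\ge b_0(\pi)$, we have $B:=E\|\Pi e\|^2\ge\kappa_0T/2$ for large $T$.

The second observation provides $\Pi e+\sqrt2\zeta$, where $\zeta$ is an independent standard normal vector in the range of $\Pi$, which has dimension $rT$. Adding the best multiple of this to the first estimate lowers the risk by $B^2/(B+2rT)$. Thus $b_0(\pi,1/2)\ge b_0(\pi)+c_1T$ for a constant $c_1>0$. By (\ref{imm}), $b(\pi)\ge b_0(\pi)+c_1T/2$, and so $\kappa\ge\kappa_0+c_1/2$.

(iii) Let $\pi$ be least favorable. By (\ref{imm}),
$$
r(\delta_\pi,f)=\|f\|^2-2E_f\log\int\ell_T(g,Y)\pi(dg).
$$
The second derivative in a bounded direction $h$ with $\|h\|=1$ is $2-2E_f{\rm Var}(\langle g,h\rangle|Y)$, where the variance is that of the posterior. By Lemma \ref{Llf}, $\pi$-almost every $f$ maximizes the risk over $\H(T,v)$.

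Suppose that for such an $f$ the measure $df$ has at least $k+1$ support points in $(0,T)$. Then it gives positive mass to $k+1$ disjoint intervals. Multiplying $df$ on these intervals by factors near $1$, with the total mass fixed, moves $f$ within $\H(T,v)$ in every direction of a space of dimension $k$. The second derivative is nonpositive in each such direction. Summing over an orthonormal basis,
$$
k\le E_f\int_0^T{\rm Var}(g(t)|Y)\,dt .
$$
The right side is finite, and its $\pi$-average is $b_0(\pi)\le\kappa_0(v^2T)^{1/3}$.\eop

\end{document}
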